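\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\tin}{\mathsf{tree}\textnormal{-}\alpha}
\newcommand{\WR}{\mathrm{WReach}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{Beyond tree-independence number: approximating independent sets in graphs excluding an induced subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Algorithms for \textsc{Maximum Weight Independent Set} based on tree-independence number, or on small separators, have to exclude line graphs of expanders, although the problem is easy on line graphs.
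We remove this restriction for approximation.
For every subcubic graph $H$, the problem has a polynomial-time approximation scheme on graphs with no induced subdivision of $H$ that also exclude a complete bipartite subgraph or an induced star.
In the first case the scheme is efficient.
If $H$ is not subcubic, the problem is \textsf{APX}-hard, so this gives a dichotomy.
For \textsc{Minimum Weight Vertex Cover}, the dichotomy extends to graphs excluding an induced complete bipartite graph.
We also prove that the tree-independence number of a graph with an edge is at most that of its line graph, answering a question of Dallard, Krnc, Kwon, Milani\v{c}, Munaro, \v{S}torgel, and Wiederrecht.

\medskip
\noindent{\bf Keywords:} independent set, approximation scheme, induced subdivision, local search, tree-independence number, line graph

\medskip
\noindent{\bf MSC Classes (2020):} 05C69, 05C76, 05C85, 68W25
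\end{abstract}

\section{Introduction}

\subsection{Background}

The \emph{tree-independence number} $\tin(G)$ is the least $k$ such that $G$ has a tree decomposition in which no bag contains $k+1$ pairwise nonadjacent vertices.
When it is bounded, \textsc{Maximum Weight Independent Set} (MWIS) is solvable in polynomial time~\cite{Yolov,DMS}.
Dallard et al.~\cite{DKK} bounded it for graphs excluding three induced subgraphs: a star, a forest whose components have at most three leaves, and the line graph of such a forest.
Hajebi and Spirkl~\cite{HS} confirmed their conjecture that any complete bipartite graph can take the place of the star.

For broader classes one must settle for approximation.
Bonnet and Chang showed that MWIS is \textsf{NP}-hard on graphs excluding the $5\times5$ grid as an induced minor~\cite{BC}, and that it has a quasipolynomial-time approximation scheme (QPTAS) whenever an induced minor is excluded~\cite{BC2}.
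They ask for a polynomial-time approximation scheme (PTAS)~\cite{BC}.
The usual route to a weighted PTAS is Baker's technique~\cite{Baker,Dvo16,GMY}, which deletes a light set of vertices and leaves bounded treewidth or tree-independence number.

None of these methods applies to line graphs of cubic expanders.
Their tree-independence number stays linear after any sufficiently small fraction of the vertices is deleted.
Yet MWIS is solvable in polynomial time on line graphs, and on all claw-free graphs~\cite{Minty,NaT}.

\subsection{Our focus}

A natural way to admit line graphs is to forbid only the induced \emph{subdivisions} of a graph $H$.
If $H$ has a vertex of degree at least four, the resulting class contains all subcubic graphs, on which MWIS is \textsf{APX}-hard~\cite{AK}.
This leaves the following question.

\begin{question}\label{q:main}
Let $H$ be subcubic. Does MWIS have a PTAS on graphs with no induced subdivision of $H$?
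\end{question}

Every graph is an induced minor of a subcubic graph, so Question~\ref{q:main} contains the question of Bonnet and Chang.
For subcubic forests $H$, a QPTAS was conjectured by Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT}, who gave one for subdivided claws.
If every component of $H$ is a path or a subdivided claw, MWIS can be solved exactly in polynomial time once a complete bipartite graph is also excluded, either as a subgraph~\cite{ACDPR} or as an induced subgraph~\cite{CR}.

\subsection{Our results}

We answer Question~\ref{q:main} for all subcubic $H$ in two settings.
An \emph{efficient} PTAS (EPTAS) is one with running time $f(\varepsilon)n^{O(1)}$.

\begin{theorem}\label{thm:sparse}
For every integer $t$ and subcubic graph $H$, MWIS has a deterministic EPTAS on graphs with no $K_{t,t}$ subgraph and no induced subdivision of $H$.
\end{theorem}

\begin{theorem}\label{thm:star}
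For every integer $d$ and subcubic graph $H$, MWIS has a deterministic PTAS on $K_{1,d}$-free graphs with no induced subdivision of $H$.
\end{theorem}

Theorem~\ref{thm:star} cannot be improved to an EPTAS unless $\mathsf{FPT}=\mathsf{W}[1]$.
Indeed, this is so for unit disk graphs~\cite{Marx}, which are $K_{1,6}$-free and have no induced subdivision of the $1$-subdivision of $K_{3,3}$.

Both theorems follow from a criterion that only asks for separators in \emph{bipartite} graphs.
Call a hereditary class \emph{subdivision-sparse} if, for some integer $t$ and some graph $H$ (not necessarily subcubic), its members have no $K_{t,t}$ subgraph and no induced subdivision of $H$.

\begin{theorem}\label{thm:general}
Let $\mathcal G$ be a hereditary class whose bipartite members have strongly sublinear separators.
\begin{enumerate}[label=(\alph*)]
\item If $\mathcal G$ is subdivision-sparse, then MWIS has a deterministic EPTAS on $\mathcal G$.
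\item If $\mathcal G$ excludes a star, then MWIS has a deterministic PTAS on $\mathcal G$.
\end{enumerate}
\end{theorem}

For comparison, Munaro~\cite{Mun} showed that requiring such separators for every bound on the clique number is equivalent to strongly sublinear tree-independence number.
The hypothesis of Theorem~\ref{thm:general} allows linear tree-independence number.

Without weights, that hypothesis already makes local search a PTAS, by the argument of Chan and Har-Peled~\cite{CH} and Mustafa and Ray~\cite{MR}.
With weights the argument fails: the only improvement may be to trade one heavy vertex for arbitrarily many light ones.
Our scheme for (a) therefore finds its local moves recursively.
The main work is to show that, once a light set is deleted, the recursion has bounded depth even though its precision increases at every level.

Our last result explains in another way why line graphs are an obstacle for tree-independence number.
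It answers the closing question of~\cite{DKK}.

\begin{theorem}\label{thm:line}
Every graph $G$ with at least one edge satisfies $\tin(G)\le\tin(L(G))$.
\end{theorem}

Together with a bound from~\cite{DKK}, this gives $\tin(G)\le\tin(L(G))\le\tw(G)+1$.

\subsection{Algorithmic implications}

\begin{corollary}\label{cor:dichotomy}
Let $t\ge4$, let $\mathcal H$ be any family of graphs, and let $\mathcal G$ be the class of graphs with no induced subdivision of a member of $\mathcal H$.
Each of the following problems has a PTAS if $\mathcal H$ contains a subcubic graph, and is \textup{\textsf{APX}}-hard otherwise:
\begin{enumerate}[label=(\roman*)]
\item MWIS on the graphs in $\mathcal G$ with no $K_{t,t}$ subgraph;
\item MWIS on the $K_{1,t}$-free graphs in $\mathcal G$;
\item \textsc{Minimum Weight Vertex Cover} on the graphs in $\mathcal G$ with no induced $K_{t,t}$.
\end{enumerate}
\end{corollary}

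We do not settle Question~\ref{q:main} in full.
In particular, our proof does not give a PTAS for MWIS on the class in (iii).

\subsection{Structure of the paper}

Section~\ref{sec:prelim} lists the known results that we use.
Section~\ref{sec:rank} proves a structural lemma for subdivision-sparse classes, and Section~\ref{sec:bip} applies it to bipartite graphs.
The approximation schemes are in Section~\ref{sec:schemes}.
Section~\ref{sec:line}, which can be read on its own, proves Theorem~\ref{thm:line}.
Section~\ref{sec:conc} states what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and \emph{$F$-free} means having no induced subgraph isomorphic to $F$.
Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them.
Weights are positive rationals.
We write $w(G)$ for $w(V(G))$, and $\alpha_w(G)$ for the maximum weight of an independent set.
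The set $N(X)$ consists of all vertices with a neighbor in $X$, so it may meet $X$.
We put $N[X]=X\cup N(X)$.

Given a linear order $\prec$ on $V(G)$, let $\WR_r[u]$ be the set of vertices $x$ that are the least vertex of some path of length at most $r$ from $u$ to $x$.
In particular, $u\in\WR_r[u]$.
Dvo\v{r}\'ak~\cite{Dvo18}, extending a theorem of K\"uhn and Osthus~\cite{KO}, proved that subdivision-sparse classes have bounded expansion.
We use the following consequences.

\begin{theorem}[\cite{KO,Dvo18,Zhu,Dvo13,DKT}]\label{thm:known}
Let $\mathcal G$ be subdivision-sparse.
\begin{enumerate}[label=(\roman*)]
\item There is $D\ge1$ such that every $G\in\mathcal G$ is $D$-degenerate. Thus $G$ is $(D+1)$-colorable and has an acyclic orientation with out-degrees at most $D$.
\item For every $r$ there is $c$ such that, given $G\in\mathcal G$, one can compute in time $f(r)n^{O(1)}$ an order with $|\WR_r[u]|\le c$ for all $u$.
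\item A first-order sentence $\psi$ can be evaluated on a vertex-colored graph from $\mathcal G$ in time $f(\psi)n^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Mader~\cite{Mader}]\label{thm:mader}
For every graph $H$ there is $a$ such that every $n$-vertex graph with more than $an$ edges contains a subdivision of $H$ as a subgraph.
\end{theorem}

A \emph{balanced separator} of an $n$-vertex graph is a set whose deletion leaves components with at most $2n/3$ vertices.
A class has \emph{strongly sublinear separators} if its members have balanced separators of size $O(n^\beta)$ for some fixed $\beta<1$.
Separating recursively gives the following.

\begin{lemma}[Lipton and Tarjan~\cite{LT}]\label{lem:LT}
For every hereditary class with strongly sublinear separators there is $a$ such that, for all $0<\theta\le1/2$, every $n$-vertex member has a set of at most $\theta n$ vertices whose deletion leaves components with at most $\theta^{-a}$ vertices.
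\end{lemma}

\begin{theorem}[Korhonen and Lokshtanov~\cite{KL}]\label{thm:KL}
For every graph $F$, graphs with $n$ vertices, $m$ edges, and no $F$ induced minor have balanced separators of size $O_F(1+\sqrt m\log n)$.
\end{theorem}

The next lemma is a standard consequence.

\begin{lemma}\label{lem:bipsep}
Let $H$ be subcubic. Every class of bipartite graphs with bounded degeneracy and no induced subdivision of $H$ has strongly sublinear separators.
\end{lemma}

\begin{proof}
Every subcubic graph is an induced subgraph of a cubic graph, so we may assume that $H$ is cubic.
Obtain $F$ by subdividing each edge of $H$ three times.
By Theorem~\ref{thm:KL}, it suffices to find an induced subdivision of $H$ in any bipartite graph with an induced minor model $(X_v)_{v\in V(F)}$ of $F$.

For each edge $uv$ of $H$, take a shortest path from $X_u$ to $X_v$ through the three branch sets on that edge.
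It has at least three internal vertices, and only the first has a neighbor in $X_u$.
For $u\in V(H)$, consider $X_u$ together with the first two internal vertices of each of its three paths.
This set induces a connected graph in which the three second vertices have degree one.
A minimal connected induced subgraph containing these three vertices has no triangle, so it is a subdivided claw with them as leaves.
These subdivided claws and the interiors of the paths form an induced subdivision of $H$.
\end{proof}

Bipartite $K_{1,d}$-free graphs have maximum degree less than $d$.
Hence Theorems~\ref{thm:sparse} and~\ref{thm:star} follow from Theorem~\ref{thm:general} and Lemma~\ref{lem:bipsep}.

\section{Rankings of subdivision-sparse graphs}\label{sec:rank}

Throughout this section, $\mathcal G$ is a subdivision-sparse class, $H$ is a graph whose induced subdivisions it excludes, and $D$ is as in Theorem~\ref{thm:known}.
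We may assume that $H$ has an edge.
We begin with a counting lemma, proved by the sampling method of Clarkson and Shor~\cite{CS}.

\begin{lemma}\label{lem:count}
There is $c_0$ with the following property.
Let $G\in\mathcal G$, $U\subseteq V(G)$, and $m\ge1$.
Let $\mathcal W$ be a family of pairwise anticomplete connected subsets of $V(G)\setminus U$, each with at most $m$ neighbors in $U$.
Then at most $c_0m|U|$ pairs of vertices of $U$ are contained in $N(W)$ for some $W\in\mathcal W$.
\end{lemma}

\begin{proof}
At most $D|U|$ such pairs are adjacent.
Let $e$ be the number of the others, and fix a member $W_{xy}$ for each of these pairs $xy$.
Orient $G$ with out-degrees at most $D$, and sample the vertices of $U$ independently with probability $p=1/(2m+4D)$.
Say that $xy$ \emph{survives} if $x$ and $y$ are sampled, no other vertex of $N(W_{xy})$ is sampled, and no out-neighbor of $x$ or $y$ is sampled.
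This has probability at least $p^2/2$.

Let $J$ be the graph formed by the surviving pairs.
Its vertices are pairwise nonadjacent in $G$, and distinct edges use distinct members of $\mathcal W$.
Replace each edge $xy$ by an induced path through $W_{xy}$.
This shows that every subgraph of $J$ has a subdivision that is induced in $G$.
Thus $J$ contains no subdivision of $H$.
Taking expectations in Theorem~\ref{thm:mader} gives $ep^2/2\le ap|U|$, so $e\le4a(m+2D)|U|$.
\end{proof}

A \emph{ranking} of a graph assigns an integer $b(v)$ to each vertex $v$.
For $j\ge b(v)$, let $\Up_R(v,j)$ be the set of vertices $x$ of rank greater than $j$ for which there is a path of length at most $R$ from $v$ to $x$ whose vertices other than $x$ all have rank at most $j$.
The essential point of the next lemma is that $k$ does not depend on $R$.

\begin{lemma}\label{lem:rank}
For every $0<\varepsilon<1$ there are $k$ and $C$ such that for every $R\ge2$ there is $K$ with the following property.
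Given $G\in\mathcal G$ with weights $w$, one can compute in time $f(\varepsilon,R)n^{O(1)}$ weights $\varphi\ge w$ with $\varphi(G)\le2w(G)$, a set $Z$ with $\varphi(Z)\le\varepsilon w(G)$, and a ranking $b$ of $G-Z$ such that the following hold in $G-Z$.
\begin{enumerate}[label=(\roman*)]
\item If $b(u)=b(v)$, then $\varphi(u)\le R^C\varphi(v)$.
\item $|\Up_R(v,j)|\le k$ for all $v$ and all $j\ge b(v)$.
\item For every $j$, every ball of radius $R$ in the subgraph induced by the ranks at most $j$ contains at most $K$ vertices of rank $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=\varepsilon/10$, $q=\lceil1/\eta\rceil$, $h=(D+1)|V(H)|$, and $\rho=2R$.
It suffices to prove (ii) and (iii) with radius $\rho$ around vertices of rank exactly $j$.
Indeed, consider the ball of radius $R$ around $v$ in the subgraph induced by the ranks at most $j$, and let $x$ be a vertex of largest rank in it.
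The ball lies within distance $\rho$ of $x$ through ranks at most $b(x)$, and $\Up_R(v,j)\subseteq\Up_\rho(x,b(x))$.

We delete vertices in four steps.
An integer $\Gamma>2D$, bounded by a polynomial in $R$, is fixed in Step~3.

\paragraph{Step 1: separating the weights.}
Orient $G$ acyclically with out-degrees at most $D$, and define
\[\varphi(x)=w(x)+\frac1{2D}\sum_{y\to x}\varphi(y).\]
Summing over $x$ gives $\varphi(G)\le2w(G)$.
The in-neighbors of $x$ have total $\varphi$-weight at most $2D\varphi(x)$.

Let $\ell(v)=\lfloor\log_\Gamma\varphi(v)\rfloor$.
Choose $\sigma$ so that the vertices with $\ell(v)\equiv\sigma\pmod q$ have $\varphi$-weight at most $\eta\varphi(G)$, and delete them.
Put $b(v)=\lfloor(\ell(v)-\sigma)/q\rfloor$ and $\Theta_j=\Gamma^{\sigma+(j+1)q}$.
Then
\begin{equation}\label{eq:gap}
\varphi(v)<\Theta_j\ \text{ if }b(v)\le j,\qquad
\varphi(v)\ge\Gamma\Theta_j\ \text{ if }b(v)>j.
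\end{equation}
Weights within one rank differ by a factor of at most $\Gamma^q$, which gives (i).
Since $\Gamma>2D$, every edge between different ranks is directed towards the higher rank.
So each vertex has at most $D$ neighbors of higher rank.
Moreover, if $b(v)\le j$, the vertices of rank at most $j$ in $N[v]$ have $\varphi$-weight at most $(3D+1)\Theta_j$.

\paragraph{Step 2: bounding the balls.}
Take an order with $|\WR_\rho[u]|\le c$ for all $u$, and put $K_0=c\Gamma^q/\eta$.
Delete every $z$ that belongs to $\WR_\rho[y]$ for more than $K_0$ vertices $y$ with $b(y)\ge b(z)$.
Each such $y$ has $\varphi(y)\ge\varphi(z)/\Gamma^q$ and is counted for at most $c$ vertices $z$.
So the deleted weight is at most $\eta\varphi(G)$.

For a remaining vertex $v$, let $E_v$ be the set of vertices $x$ with $b(x)\ge b(v)$ that are joined to $v$, in the remaining graph, by a path of length at most $\rho$ whose vertices other than $x$ have rank at most $b(v)$.
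The least vertex $z$ of such a path lies in both $\WR_\rho[v]$ and $\WR_\rho[x]$, and $b(z)\le b(x)$.
Hence $|E_v|\le cK_0$, which gives (iii).

\paragraph{Step 3: removing fans.}
A \emph{$j$-fan} consists of a vertex $v$ of rank $j$, a set $M$ of $h$ vertices of rank greater than $j$, and a path $P_x$ for each $x\in M$.
The path $P_x$ starts at $v$ and has at most $\rho$ vertices, all of rank at most $j$, and $x$ is the only vertex of $M$ with a neighbor in $P_x$.
The \emph{body} of the fan is $W=\bigcup_{x\in M}V(P_x)$.
As long as the current graph has a $j$-fan for some $j$, choose one and delete all vertices of rank at most $j$ in $N[W]$.
Fans have bounded size, so they can be found using Theorem~\ref{thm:known}(iii).

Fix $j$, and let $U_j$ be the set of all vertices of rank greater than $j$.
The bodies of the chosen $j$-fans are pairwise anticomplete, and each has at most $h\rho D$ neighbors in $U_j$.
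Join two vertices of $U_j$ if both have a neighbor in a common body.
By Lemma~\ref{lem:count}, applied to every subset of $U_j$, the resulting graph is $2c_0h\rho D$-degenerate.
Each set $M$ is a clique in it, so at most $(2c_0h\rho D)^{h-1}|U_j|$ different sets $M$ occur.

Each $M$ occurs in fewer than $|E(H)|$ chosen $j$-fans.
Otherwise, identify $V(H)$ with an independent subset of $M$, which exists by the choice of $h$.
Give each edge $xy$ of $H$ its own fan, and take an induced path from $x$ to $y$ with interior in $V(P_x)\cup V(P_y)$.
These paths form an induced subdivision of $H$, a contradiction.

Each chosen $j$-fan deletes weight at most $h\rho(3D+1)\Theta_j$.
Therefore, for a constant $C_1$ depending only on $\mathcal G$, this step deletes weight at most
\[C_1\rho^h\sum_j\Theta_j|U_j|
=C_1\rho^h\sum_x\sum_{j<b(x)}\Theta_j
\le\frac{2C_1\rho^h}{\Gamma}\varphi(G),\]
where the inequality uses~\eqref{eq:gap}.
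With $\Gamma=2D+\lceil2C_1\rho^h/\eta\rceil$, this is at most $\eta\varphi(G)$.

\paragraph{Step 4: marking.}
In the current graph, mark each vertex independently with probability $p=\eta/D$.
Fix a vertex $v$.
Call a vertex \emph{high} if its rank exceeds $b(v)$.
Call a path \emph{low} if it starts at $v$ and has at most $\rho$ vertices, none of them high.
Let $A_v$ be the set of high vertices $x$ that have a neighbor in some low path in which no marked high vertex other than $x$ has a neighbor.

The event $x\in A_v$ is independent of whether $x$ is marked.
Moreover, $A_v$ contains fewer than $h$ marked vertices, since $h$ of them would give a fan.
Thus $p\,\mathbb E|A_v|<h$.
With $k=\lceil h/(p\eta)\rceil$, Markov's inequality gives $\Pr(|A_v|>k)\le\eta$.

Delete every $v$ that has $|A_v|>k$ or has a marked neighbor of higher rank.
The expected deleted weight is at most $2\eta\varphi(G)$.
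Whether $v$ is deleted depends only on the marks in $E_v$, a set of bounded size.
So the method of conditional expectations finds suitable marks deterministically.

If $v$ remains, no remaining low path has a marked high neighbor.
Hence $\Up_\rho(v,b(v))\subseteq A_v$, which gives (ii).
In total we have deleted $\varphi$-weight at most $5\eta\varphi(G)\le\varepsilon w(G)$.
\end{proof}

Property (ii) bounds the length of nested sequences of connected sets, however fast their diameters are allowed to grow.
This is in the spirit of Dvo\v{r}\'ak's Baker game~\cite{Dvo20}.

\begin{lemma}\label{lem:nested}
For every $k$ and every sequence $d_1,d_2,\dots$ of positive integers there is $m$ with the following property.
Let $R\ge\max_{i\le m}d_i$, and let $G$ have a ranking with $|\Up_R(v,j)|\le k$ for all $v$ and all $j\ge b(v)$.
Then there are no nonempty sets $Q_1\supseteq\dots\supseteq Q_m$ such that each $G[Q_i]$ has diameter at most $d_i$ and the largest ranks $b_i$ in $Q_i$ satisfy $b_1>\dots>b_m$.
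\end{lemma}

\begin{proof}
Let $L_0(a)=a$.
Given $L_s$ and $a$, put $a_0=a+1$ and $a_{i+1}=L_s(a_i)+1$, and let $L_{s+1}(a)=L_s(a_{d_a})$.
Set $m=L_{k+1}(1)$.
Suppose that the sets exist, and fix $u\in Q_m$.

We show by induction on $s$ that, whenever $L_s(a)\le m$, there is an index $t$ with $a\le t\le L_s(a)$ such that $\Up_R(u,b_t)$ contains $s$ vertices of rank at most $b_a$.
For $s=k+1$ and $a=1$ this is a contradiction.

For $s=0$, take $t=a$.
To pass from $s$ to $s+1$, let $P$ be a path in $G[Q_a]$ of length at most $d_a$ from $u$ to a vertex of rank $b_a$.
The $d_a+1$ intervals $(b_{L_s(a_i)},b_{a_i}]$, for $0\le i\le d_a$, are disjoint and do not contain $b_a$.
So one of them, say the $i$th, contains the rank of no vertex of $P$.
The induction hypothesis for $a_i$ gives an index $t$ and $s$ vertices of $\Up_R(u,b_t)$ of rank at most $b_{a_i}$.
The first vertex of $P$ with rank greater than $b_t$ also lies in $\Up_R(u,b_t)$.
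By the choice of $i$ its rank exceeds $b_{a_i}$, so it is a further vertex.
\end{proof}

\section{Local exchanges in bipartite graphs}\label{sec:bip}

In this section, $\mathcal B$ is a subdivision-sparse class of bipartite graphs with strongly sublinear separators.
We first cut its members into pieces of bounded diameter, at a small cost in weight.

\begin{lemma}\label{lem:diameter}
For every $0<\varepsilon<1$ there is $r$ such that every $B\in\mathcal B$ with weights $w$ has a set $Z$ with $w(Z)\le\varepsilon w(B)$ for which any two vertices in one component of $B-Z$ are at distance at most $r$ in $B$.
\end{lemma}

\begin{proof}
Put $\eta=\varepsilon/4$, and let $s$ be a large integer, chosen below.
Apply Lemma~\ref{lem:rank} with $\eta$ and $R=2s$, and let $B'$ be the remaining ranked graph.
The constants $k$ and $C$ do not depend on $s$.

\paragraph{Cutting within one rank.}
Let $V_j$ be the set of vertices of rank $j$.
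Define a graph $J_j$ on $V_j$ by joining two vertices if $B'$ has a path of length at most $s$ between them whose internal vertices have rank less than $j$.
Fix one such path for every edge of $J_j$.

Suppose that a fixed path has nonempty interior $W$, and let $v\in W$.
The set $\Up_R(v,j-1)$ contains all neighbors of $W$ in $V_j$.
It also contains both ends of every fixed path whose interior is not anticomplete to $W$.
So each interior has at most $k$ neighbors in $V_j$, and at least a $1/k^2$ fraction of the nonempty interiors can be chosen pairwise anticomplete.
Lemma~\ref{lem:count} now gives $|E(J_j)|\le(D+c_0k^3)|V_j|$.
Hence $V_j$ and the fixed paths together induce a graph $B_j\in\mathcal B$ with at most $C_2s|V_j|$ vertices, where $C_2\ge1$ does not depend on $s$.

Apply Lemma~\ref{lem:LT} to $B_j$ with $\theta=\eta/(2C_2skR^C)$.
In the resulting set, replace each vertex outside $V_j$ by the ends of the fixed paths through it, of which there are at most $k$.
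We obtain $Z_j\subseteq V_j$ with $|Z_j|\le\eta|V_j|/(2R^C)$ such that the components of $J_j-Z_j$ have at most $\theta^{-a}$ vertices.
By Lemma~\ref{lem:rank}(i), $\varphi(Z_j)\le\eta\varphi(V_j)/2$.
So deleting all the sets $Z_j$ costs at most $\eta w(B)$.
Call the remaining graph $B''$.

\paragraph{Counting reachable vertices.}
Order $B''$ by nonincreasing rank, and fix a vertex $u$.
We claim that, in $B''$,
\begin{equation}\label{eq:wcol}
|\WR_s[u]|\le N_s:=(s+1)^k\,k\,\theta^{-a}.
\end{equation}
Let $j_0=b(u)$ and $A_i=\Up_s(u,j_i)$, where $j_{i+1}$ is the least rank in $A_i$.
Stop when $A_i$ is empty.

For $1\le\ell\le s$, let $n_i(\ell)$ count the vertices of $A_i$ whose shortest witnessing path has length $\ell$.
For $i\ge1$, let $\lambda$ be the least such length among the vertices of rank $j_i$ in $A_{i-1}$.
A path of length at most $\lambda$ that witnesses membership in $A_i$ has no internal vertex of rank greater than $j_{i-1}$.
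Otherwise the first such vertex would lie in $A_{i-1}$, have rank $j_i$, and contradict the choice of $\lambda$.
Thus $n_i(\ell)=n_{i-1}(\ell)$ for $\ell<\lambda$, and $n_i(\lambda)<n_{i-1}(\lambda)$.
The vectors $n_i$ therefore decrease lexicographically.
Each has sum at most $k$, so there are at most $(s+1)^k$ indices $i$.

Now let $x\in\WR_s[u]$ have rank $j$, and take a witnessing path.
Its vertices have rank at most $j$, and those of rank exactly $j$ lie in one component of $J_j-Z_j$.
If $j=j_0$, this component contains $u$.
Otherwise, let $i$ be largest with $j_i<j$.
The first vertex on the path with rank greater than $j_i$ lies in $A_i$.
Its rank is at least $j_{i+1}\ge j$, and hence equals $j$.
So $j=j_{i+1}$, and the component meets $A_i$.
This proves~\eqref{eq:wcol}.
Since $N_s$ is bounded by a polynomial in $s$, we can fix $s$ with $N_s(1-\eta)^s\le\eta$.

\paragraph{Carving balls.}
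We use geometric radii, as in~\cite{LS,Bartal}.
For each $x\in V(B'')$, choose $\gamma_x$ independently with $\Pr(\gamma_x=i)=\eta(1-\eta)^i$ for $i\ge0$, and put $\rho_x=\min\{\gamma_x,s\}$.
Let $d_x(u)$ be the distance from $x$ to $u$ in $B''[\{y:y\succeq x\}]$, taken to be infinite if $u\prec x$.
The \emph{center} of $u$ is the least $x$ with $d_x(u)\le\rho_x$.
It exists, because $u$ qualifies.
Delete $u$ if its center satisfies $d_x(u)=\rho_x$.

Only vertices of $\WR_s[u]$ can be the center of $u$.
With probability at least $1-\eta$, none of their radii is truncated.
For untruncated radii, memorylessness shows that $u$ is deleted with probability $\eta$, given its center.
So $u$ is deleted with probability at most $2\eta$, and some outcome costs at most $2\eta w(B)$.

Suppose that two remaining adjacent vertices $u,u'$ have centers $x\prec x'$.
Then $u'\succeq x'\succ x$, so $d_x(u')\le d_x(u)+1\le\rho_x$, contradicting the choice of $x'$.
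Hence each remaining component has a single center, and we may take $r=2s$.
\end{proof}

For an independent set $S$ and a set $A$ disjoint from it, the \emph{gain} of $A$ is $g_S(A)=w(A)-w(N(A)\cap S)$.
Note that $g_S(A\cup A')\ge g_S(A)+g_S(A')$ for disjoint $A$ and $A'$.

\begin{lemma}\label{lem:exchange}
For every $0<\delta<1$ there is $r$ with the following property.
Let $S$ and $T$ be independent sets in a weighted graph $G$ with $B:=G[S\triangle T]\in\mathcal B$.
Then there are disjoint sets $T_1,\dots,T_p\subseteq T\setminus S$ such that each $T_i\cup(N(T_i)\cap S)$ lies in a ball of radius $r$ in $B$, and
\[\sum_ig_S(T_i)\ge w(T)-w(S)-\delta w(B).\]
\end{lemma}

\begin{proof}
Orient $B$ with out-degrees at most $D$, and let $w'(z)=w(z)+\sum_{y\to z}w(y)$.
Then $w'(B)\le(D+1)w(B)$.
Lemma~\ref{lem:diameter}, applied to $w'$ with $\varepsilon=\delta/(D+1)^2$, gives a set $Z$ with $w'(Z)\le\delta w(B)/(D+1)$.

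Let $T'$ consist of the vertices of $T\setminus S$ that are not in $Z$ and have no out-neighbor in $Z$.
Then $w(T')\ge w(T\setminus S)-w'(Z)$.
Let $T_1,\dots,T_p$ be the nonempty intersections of $T'$ with the components of $B-Z$.
The radius bound follows from Lemma~\ref{lem:diameter}.

A vertex of $S\cap T$ has no neighbor in $T'$.
A vertex of $S\setminus T$ outside $Z$ has neighbors in at most one $T_i$.
A vertex of $Z$ has only out-neighbors in $T'$, so it has neighbors in at most $D$ of the sets.
Therefore $\sum_ig_S(T_i)\ge w(T\setminus S)-w(S\setminus T)-(D+1)w'(Z)$, as required.
\end{proof}

\section{Approximation schemes}\label{sec:schemes}

We now prove Theorem~\ref{thm:general}.
Let $\mathcal B$ be the class of bipartite members of $\mathcal G$.

\subsection{Excluding an induced star}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
Suppose that $\mathcal G$ excludes $K_{1,d}$.
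The graphs in $\mathcal B$ have maximum degree less than $d$, so $\mathcal B$ is subdivision-sparse.
Scale the weights so that the largest is $2n/\varepsilon$, round them down, and discard the vertices of weight zero.
This loses at most an $\varepsilon/2$ fraction of the optimum.

Take $r$ from Lemma~\ref{lem:exchange} with $\delta=\varepsilon/4$, and start with $S=\emptyset$.
While some independent set $A$ with $A\cap S=\emptyset$ and $|A|\le d^{r+1}$ has positive gain, replace $S$ by $(S\setminus N(A))\cup A$.
This takes polynomial time.
At the end, apply Lemma~\ref{lem:exchange} to $S$ and an optimal set $T$.
Each $T_i$ has at most $d^{r+1}$ vertices, so its gain is not positive.
Hence $w(T)-w(S)\le\delta w(S\triangle T)\le\varepsilon w(T)/2$.
\end{proof}

\subsection{Excluding a complete bipartite subgraph}

Here a ball may be large, so we cannot search it exhaustively.
Instead we guess the solution on its vertices of largest rank, and recurse on the rest.
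The regions that we use form the neighborhood cover of Grohe, Kreutzer, and Siebertz~\cite{GKS}.

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
\emph{Parameters.}
Let $\delta_1=\varepsilon/(2D+2)$.
Given $\delta_i$, take $r_i\ge1$ from Lemma~\ref{lem:exchange} with $\delta=\delta_i/4$, take $c_i$ from Theorem~\ref{thm:known}(ii) with radius $4r_i+1$, and put $\delta_{i+1}=\delta_i/(4c_i)$.
Next, take $k$ from Lemma~\ref{lem:rank} with $\delta_1$ in place of $\varepsilon$, and take $m$ from Lemma~\ref{lem:nested} with $d_i=4r_i$.
Only now set $R=\max_{i\le m}4r_i$.
Apply Lemma~\ref{lem:rank} to the input $(G,w)$ to obtain $K$, $Z$, and a ranking of $G-Z$.

\medskip\noindent\emph{The algorithm.}
We define $\Solve_i(F)$ for induced subgraphs $F$ of $G-Z$.
If $F$ has no vertices, it returns $\emptyset$.
Otherwise, it orders $F$ so that $|\WR_{4r_i+1}[u]|\le c_i$ for all $u$, and defines the \emph{regions}
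\[Q_v=\{u\in V(F):v\in\WR_{2r_i}[u]\},\qquad v\in V(F).\]
They have the following properties.
\begin{itemize}
\item Each $F[Q_v]$ has radius at most $2r_i$, and each vertex lies in at most $c_i$ regions.
\item Every ball of radius $r_i$ in $F$ is contained in $Q_v$, where $v$ is its least vertex.
\item If $v\prec v'$ and $Q_v,Q_{v'}$ are not anticomplete, then $v\in\WR_{4r_i+1}[v']$.
So we can color the regions greedily with $c_i$ colors, making regions of the same color anticomplete.
\end{itemize}
Let $X_v$ be the set of vertices of largest rank in $Q_v$.
By Lemma~\ref{lem:rank}(iii), $|X_v|\le K$.

Start with $S=\emptyset$, and perform $\lceil2c_i/\delta_i\rceil$ rounds.
In a round, let $F_v=F[Q_v]-N(S\setminus Q_v)$ for each $v$.
For every independent set $Y\subseteq X_v\cap V(F_v)$, compute
\[Y\cup\Solve_{i+1}\bigl(F_v-(X_v\cup N(Y))\bigr).\]
Let $S_v$ be the heaviest among these sets and $S\cap Q_v$, and put $g_v=w(S_v)-w(S\cap Q_v)\ge0$.
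Choose a color for which the sum of the $g_v$ is largest.
For all regions of that color simultaneously, replace $S\cap Q_v$ by $S_v$.
The set $S$ remains independent, because these regions are anticomplete.
After the last round, return $S$.

\medskip\noindent\emph{Running time.}
Along a chain of recursive calls, the regions are nested, the $i$th has diameter at most $4r_i$, and their largest ranks strictly decrease.
By Lemma~\ref{lem:nested}, $\Solve_m$ is only called on the graph with no vertices.
In one round, the inputs of the recursive calls have at most $2^Kc_i|V(F)|$ vertices in total.
Hence $\Solve_1(G-Z)$ runs in time $f(\varepsilon)n^{O(1)}$.

\medskip\noindent\emph{Approximation guarantee.}
We show by downward induction on $i$ that every call $\Solve_i(F)$ that occurs returns a set of weight at least $\alpha_w(F)-\delta_iw(F)$.
This is trivial for $i=m$.

Let $T$ be an optimal independent set of $F$, and consider a round that begins with $w(T)-w(S)>\delta_iw(F)$.
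Apply Lemma~\ref{lem:exchange}.
Assign each resulting set to a region that contains it together with its neighbors in $S$, and let $T_v$ be the union of the sets assigned to $Q_v$.
Then $\sum_vg_S(T_v)\ge3\delta_iw(F)/4$.

The set $((S\cap Q_v)\setminus N(T_v))\cup T_v$ is independent in $F_v$ and has weight $w(S\cap Q_v)+g_S(T_v)$.
The algorithm tries its intersection with $X_v$ as $Y$.
So, by induction, $g_v\ge g_S(T_v)-\delta_{i+1}w(Q_v)$.
Summing gives
\[\sum_vg_v\ge\tfrac34\delta_iw(F)-c_i\delta_{i+1}w(F)=\tfrac12\delta_iw(F).\]
The round therefore increases $w(S)$ by at least $\delta_iw(F)/(2c_i)$.
No round decreases $w(S)$, and $w(S)\le w(F)$ throughout.
Hence the required bound holds after the last round.

Finally, $\alpha_w(G)\ge w(G)/(D+1)$.
So $\Solve_1(G-Z)$ returns a set of weight at least $\alpha_w(G)-2\delta_1w(G)\ge(1-\varepsilon)\alpha_w(G)$.
\end{proof}

\subsection{The dichotomy}

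\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $\mathcal H$ has no subcubic member, all three classes contain every subcubic graph, and both problems are \textsf{APX}-hard there~\cite{AK}.
Otherwise, (i) and (ii) follow from Theorems~\ref{thm:sparse} and~\ref{thm:star}.

For (iii), we use the local ratio method~\cite{BE}.
Let $q=\lceil1/\varepsilon\rceil+1$.
While some $q$-clique has only positive weights, subtract its least weight from all its vertices.
This writes $w=w_1+w_2$, where $w_2$ is what remains.
Every vertex cover contains at least $q-1$ vertices of each $q$-clique, so every vertex cover is a $(1+\varepsilon)$-approximation for $w_1$.

It remains to approximate for $w_2$.
Put the vertices of weight zero in the cover.
The rest induce a $\{K_q,K_{t,t}\}$-free graph, which by Ramsey's theorem excludes a fixed complete bipartite subgraph.
The Nemhauser--Trotter reduction~\cite{NT} preserves approximation ratios and leaves an induced subgraph $F$ in which every vertex cover weighs at least $w_2(F)/2$.
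Thus $\alpha_{w_2}(F)$ is at most the minimum weight of a vertex cover of $F$.
The complement of the independent set given by Theorem~\ref{thm:sparse} is therefore a $(1+\varepsilon)$-approximation.
\end{proof}

\section{Tree-independence number of line graphs}\label{sec:line}

We turn a tree decomposition of $L(G)$ into one of $G$ by choosing a canonical vertex cover at each node.
Jeong, S{\ae}ther, and Telle~\cite{JST} used canonical covers of bipartite cuts in a related way.

For a graph $F$, let $\nu(F)$ be its matching number, and put $\partial_F(S)=|S|-|N_F(S)|$ for all $S\subseteq V(F)$.
The function $\partial_F$ is supermodular, so it has a unique minimal maximizer $\ker F$ (see~\cite{LM}).
This set is independent.
Indeed, $N(S\setminus N(S))\subseteq N(S)\setminus S$, and hence $\partial_F(S\setminus N(S))\ge\partial_F(S)$ for every $S$.

\begin{lemma}\label{lem:kernel}
Let $K=\ker F$, and let $J\subseteq K$ satisfy $|N(J')|\ge|J'|$ for all $J'\subseteq J$.
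Then every independent set $I$ with $I\cap K\subseteq J$ satisfies $|N(I)|\ge|I|$ and $|I|\le\nu(F)$.
\end{lemma}

\begin{proof}
Split $I$ into $I_1=I\cap K$, $I_2=I\cap N(K)$, and the remainder $I_3$.
By assumption, $|N(I_1)|\ge|I_1|$.
Comparing $\partial_F(K)$ with $\partial_F(K\setminus N(I_2))$ gives $|N(I_2)\cap K|\ge|I_2|$.
Comparing it with $\partial_F(K\cup I_3)$ gives $|N(I_3)\setminus N(K)|\ge|I_3|$.
These three subsets of $N(I)$ lie in $N(K)$, in $K$, and outside both, respectively.
So $|N(I)|\ge|I|$.
The same holds for every subset of $I$, and Hall's theorem gives a matching of size $|I|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
We may assume that $G$ has no isolated vertices.
Let $(T,\beta)$ be a tree decomposition of $L(G)$ with independence number $k$.
The edges at a vertex $v$ form a clique of $L(G)$, so some bag $\beta(t_v)$ contains them all.

Subdivide every edge of $T$.
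For each node $t$ of the resulting tree, let $G_t$ be the spanning subgraph of $G$ formed by the edges $uv$ such that $t$ lies on the path from $t_u$ to $t_v$.
For an original node, $E(G_t)\subseteq\beta(t)$.
For a subdivision node, $G_t$ is a subgraph of the graphs at both neighbors.
Thus $\nu(G_t)\le k$ for all $t$.
Put $K_t=\ker G_t$ and $X_t=V(G)\setminus K_t$.

We claim that the nodes $t$ with $v\in X_t$ form either the empty set or a subtree containing $t_v$.
Let $st$ be an edge of the tree.
Let $A$ be the set of vertices $v$ with $t_v$ on the side of $s$, and let $B=V(G)\setminus A$.
It suffices to show that $K_s\cap A\subseteq K_t$.
The graph $G_s$ has no edge inside $B$, the graph $G_t$ has no edge inside $A$, and both contain all edges of $G$ between $A$ and $B$.
Define
\[S_1=(K_s\cap K_t\cap A)\cup((K_s\cup K_t)\cap B),\qquad
S_2=((K_s\cup K_t)\cap A)\cup(K_s\cap K_t\cap B).\]
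Then $|S_1|+|S_2|=|K_s|+|K_t|$.

Let $z\in A$.
If $z\in N_{G_t}(S_2)$, then $z$ has a neighbor in $K_s\cap K_t\cap B$, so it lies in both $N_{G_s}(K_s)$ and $N_{G_t}(K_t)$.
If $z\in N_{G_s}(S_1)$, it lies in at least one of these two sets.
The symmetric statements hold for $z\in B$.
Consequently,
\[\partial_{G_s}(S_1)+\partial_{G_t}(S_2)\ge\partial_{G_s}(K_s)+\partial_{G_t}(K_t).\]
So $S_1$ maximizes $\partial_{G_s}$, and $K_s\subseteq S_1$.
This proves the claim.

Give each node $t$ the bag $X_t$.
Subdivide each edge $st$ once more, by a node with bag $X_s\cup X_t$.
For each $v$, attach to $t_v$ a leaf with bag $X_{t_v}\cup\{v\}$.
By the claim, the bags containing any given vertex form a nonempty subtree.

Let $uv\in E(G)$.
Since each $K_t$ is independent in $G_t$, every set $X_t$ along the path from $t_u$ to $t_v$ contains $u$ or $v$.
If $u\notin X_{t_u}$, the leaf of $u$ contains both vertices.
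If $u\in X_{t_v}$, the leaf of $v$ does.
Otherwise the path has consecutive nodes $s,t$ with $u\in X_s\setminus X_t$, and then $X_s\cup X_t$ contains both.
We have therefore built a tree decomposition of $G$.

It remains to bound the independent sets in the leaf bags and the union bags, since these contain all other bags.
For the leaf of $v$, apply Lemma~\ref{lem:kernel} to $G_{t_v}$ with $J=\{v\}\cap K_{t_v}$.
This is allowed because $v$ has a neighbor in $G_{t_v}$.
For a bag $X_s\cup X_t$, we may assume that $G_t\subseteq G_s$.
The set $J=K_s\setminus K_t$ is independent in $G_t$ and disjoint from $K_t$.
By Lemma~\ref{lem:kernel}, every $J'\subseteq J$ has at least $|J'|$ neighbors in $G_t$, and hence in $G_s$.
Applying the lemma to $G_s$ and $J$ shows that every independent subset of $X_s\cup X_t$ has size at most $\nu(G_s)\le k$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Question~\ref{q:main} remains open in general.
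The next case is the following common generalization of Theorems~\ref{thm:sparse} and~\ref{thm:star}.

\begin{conjecture}
For every integer $t$ and subcubic graph $H$, MWIS has a PTAS on graphs with no induced $K_{t,t}$ and no induced subdivision of $H$.
\end{conjecture}

Lemma~\ref{lem:exchange} holds in this setting, since it only concerns bipartite graphs.
What fails is the bound on the recursion depth.
In a chordal graph, a large clique can contribute one vertex to each of many ranks, all adjacent to the same light vertices.
A proof would presumably have to combine our recursion with dynamic programming over separators of bounded independence number.

\end{document}
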